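\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

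\title{Non-existence of three critical random fractals from a first moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J65; secondary 28A80}
\keywords{Brownian motion, Brownian loop soup, random fractals, intersection exponents, disconnection exponents}

\begin{document}

\begin{abstract}
We give a short proof of three theorems of Gao, Li, Liu and Qian: (1) planar Brownian motion has no pioneer triple points, (2) Brownian motion in dimension two or three has no pioneer double cut points, and (3) the cluster boundaries of the critical planar loop soup carry no double points. A first moment bound shows that, after localization, there are finitely many such points. Their number is then stable under small perturbations, whereas one small Brownian loop can reduce it.
\end{abstract}

\maketitle

\section{Introduction}

The size of many exceptional subsets of a Brownian path is governed by an exponent, which measures how unlikely it is that the arms leaving a point avoid each other or leave a passage to infinity. In the plane these exponents were computed by Lawler, Schramm and Werner \cite{LSW01,LSW02}. They determine, for instance, the dimension of the cut points \cite{Law96} and of the double points on the frontier \cite{KM10}. When the predicted dimension is negative, the set is empty, as for triple points on the frontier \cite{BW96}. When it is zero, the exponent does not decide the matter: linear Brownian motion has local maxima, but it has no points of increase \cite{DEK61,Bur90}.

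Gao, Li, Liu and Qian \cite{GLLQ25} settled three such borderline cases. The purpose of this paper is to prove their three theorems by a simpler method.

\subsection{Pioneer Points of Brownian Motion}
Let $(W_t)_{t\ge0}$ be a Brownian motion in $\Rb^d$. The \emph{frontier} $\Fr(A)$ of a compact planar set $A$ is the boundary of the unbounded component of its complement. For $d=2$, a point $z$ is a \emph{pioneer triple point} (PTP) if
\[
W_{t_1}=W_{t_2}=W_{t_3}=z\in\Fr(W[0,t_3])\quad\text{for some }t_1<t_2<t_3 .
\]
The first theorem was conjectured by Burdzy and Werner \cite{BW96}.

\begin{thm}[\cite{GLLQ25}]\label{ptp}
With probability one, planar Brownian motion has no pioneer triple point.
\end{thm}

A point $z$ is a \emph{pioneer double cut point} (PDCP) if
\[
W_{t_1}=W_{t_2}=z\quad\text{and}\quad W[0,t_1)\cap W(t_1,t_2)=\varnothing\quad\text{for some }t_1<t_2 .
\]

\begin{thm}[\cite{GLLQ25}]\label{pdcp}
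With probability one, Brownian motion in dimension $2$ or $3$ has no pioneer double cut point.
\end{thm}

\subsection{Double Points on Cluster Boundaries}
Let $\Gamma_0$ be the Brownian loop soup \cite{LW04} in the unit disc $\Db$ at the critical intensity $\mathbf c=1$ \cite{SW12}. Two loops are in the same \emph{cluster} if a finite chain of intersecting loops joins them. We identify a cluster $\Kc$ with the union of its loops. Its \emph{boundaries} are the boundaries of the components of $\Rb^2\setminus\overline{\Kc}$. A \emph{boundary double point} (BDP) is a point on a boundary of some cluster that is visited twice by one loop of $\Gamma_0$, or by two different loops. The question of their existence goes back to Qian \cite{Qian21}.

\begin{thm}[\cite{GLLQ25}]\label{bdp}
With probability one, $\Gamma_0$ has no boundary double point.
\end{thm}

\subsection{Strategy of the Proof}
The proof in \cite{GLLQ25} shows that a box containing an approximate exceptional point is likely to have many such boxes nearby. This takes two-sided first and second moment bounds, a third moment bound, separation lemmas with initial configurations, and a filtration across annuli from which several bad events are removed. We need none of these. We start from the same known arm estimates, and use only their upper halves (Theorem \ref{arms}). The argument has two steps.

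First, we localize the problem and show that the number $N$ of exceptional points has finite mean. For this we divide time into short blocks, so that the arms leaving a choice of blocks are independent Brownian motions.

Second, we insert a small Brownian loop into the path just before an exceptional time. By the first moment bound, the number of blocks that are candidates for this operation is tight. The perturbed law is therefore uniformly absolutely continuous, and Lusin's theorem shows that the integer $N$ is unlikely to change. On the other hand, the loop destroys the exceptional point, so it only remains to check that it creates no new one. For PDCP this is automatic, since a closed loop contains no cut time. For PTP we keep the loop near a rectifiable curve. Such a curve typically misses the double points on the frontier, which form a set of zero length. In the loop soup the small loops are already present, and the Harris--FKG inequality replaces the insertion.

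Several ingredients have a history. That a population which stays bounded, and can be killed at every step, must die out is the classical argument for critical branching processes; see \cite{BJT17} for emptiness of some Poisson random fractals at criticality. Local modification at bounded cost is standard in percolation \cite{BK89}. Counting short time intervals follows Lawler's treatment of cut times \cite{Law96}. Lemma \ref{ac} is the usual $L^2$ bound for self-intersection local time \cite{Ros83,GHR84}, read as a statement about loops in the spirit of Le Gall \cite{LG87}. Corollary \ref{finite}(b) is a weak form of a result of Kiefer and M\"orters \cite{KM10}. Unlike \cite{GLLQ25}, our method gives no rate of decay for the probability of finding an approximate exceptional point.

\subsection{Structure of the Paper}
Section \ref{sec:prelim} collects the results we quote and a lemma on loop insertion. Section \ref{sec:moment} contains the first moment bound, for all cases at once. Theorems \ref{ptp}, \ref{pdcp} and \ref{bdp} are proved in Sections \ref{sec:ptp}, \ref{sec:pdcp} and \ref{sec:bdp}.

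\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $d\in\{2,3\}$ and $\Bc(x,r)$ is an open ball. A \emph{path} is a continuous map $X:[0,T]\to\Rb^d$, and we also write $X$ for its range. Paths form a Polish space for the distance $|T-T'|+\sup_t|X(t\wedge T)-X'(t\wedge T')|$. Let $\nu$ be the law of a Brownian motion started at $0$ and run for an independent exponential time of mean one. For compact planar sets $A\subset A'$ we have
\begin{equation}\label{mono}
A\cap\Fr(A')\subset\Fr(A).
\end{equation}

\subsection{The Brownian Loop Soup}
The critical loop soup in the plane is the Poisson process of loops whose intensity is $\frac12\iint(2\pi t^2)^{-1}\mu^{\#}_{z,t}\dd t\dd z$, where $\mu^{\#}_{z,t}$ is the law of the Brownian bridge of duration $t$ from the root $z$ to itself. It is invariant under translations and scaling. The loops contained in $\Db$ form $\Gamma_0$, whose intensity we call $\mu$.

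We use two general facts about Poisson processes \cite[Chapter 4 and Theorem 20.4]{LP18}. The \emph{Mecke formula} states that, for measurable $\phi\ge0$,
\[
\Eb\sum_{\gamma_1,\dots,\gamma_k\in\Gamma_0\text{ distinct}}\phi\big(\gamma_1,\dots,\gamma_k,\Gamma_0\setminus\{\gamma_1,\dots,\gamma_k\}\big)=\int\Eb\,\phi(\gamma_1,\dots,\gamma_k,\Gamma_0)\dd\mu^{\otimes k}.
\]
The \emph{Harris--FKG inequality} states that $\Pb(\bigcap_iA_i)\ge\prod_i\Pb(A_i)$ for finitely many events $A_i$, each of which is preserved by adding points to the process.

\subsection{Intersection and Disconnection Estimates}

\begin{thm}\label{arms}
Let $0<r\le\rho/2$. Let $Y^1,Y^2,\dots$ be independent Brownian motions in $\Rb^d$, started uniformly on $\partial\Bc(0,r)$ and stopped on $\partial\Bc(0,\rho)$. The following bounds hold with constants independent of $r$ and $\rho$.
\begin{enumerate}
\item[(i)] For $d=2$, the probability that $Y^1\cup\dots\cup Y^k$ does not disconnect $\partial\Bc(0,r)$ from infinity is at most $C_k(r/\rho)^{\xi(k)}$, where $\xi(k)=\big((\sqrt{24k+1}-1)^2-4\big)/48$. In particular $\xi(5)=2$ and $\xi(4)>1$.
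\item[(ii)] For $d=2,3$, we have $\Pb\big(Y^1\cap(Y^2\cup Y^3)=\varnothing\big)\le C(r/\rho)^{4-d}$.
\item[(iii)] For $d=2$, keep the loops of an independent critical loop soup that are contained in $\Bc(0,\rho)$ but not in $\Bc(0,r)$. The probability that $Y^1\cup\dots\cup Y^4$, together with the clusters of these loops that it meets, does not disconnect $\partial\Bc(0,r)$ from infinity is at most $C(r/\rho)^2$.
\end{enumerate}
\end{thm}

For (i) see \cite{LSW02b} and \cite[Lemma 3.6]{KM10}, with the exponents from \cite{LSW01,LSW02}. The estimate (ii) is from \cite{Law98}, with the exponent from \cite{Law89,BL90}. Part (iii) is the case $c=1$, $k=4$ of \cite[Theorem 1.3]{GLQ22}, with the exponent from \cite{Qian21}.

\subsection{Inserting a Loop}
Let $\beta$ be a path of duration $\tau$, let $u\in(0,\tau)$, and let $\ell$ be a path of duration $L$ from $0$ to $0$. We write $\beta^{u,\ell}$ for the path of duration $\tau+L$ that follows $\beta$ until time $u$, then $\beta(u)+\ell$, and then the rest of $\beta$.

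\begin{lemma}\label{ac}
Let $\beta$ have law $\nu$, let $u$ be uniform on $(0,\tau/3)$ given $\beta$, and let $\ell$ be an independent Brownian bridge whose duration is exponential of mean one. Then the law of $\beta^{u,\ell}$ is absolutely continuous with respect to $\nu$.
\end{lemma}

\begin{proof}
The triple $(\tau+L,u,u+L)$ has a density. Given that it equals $(T,u,v)$, the path $\beta^{u,\ell}$ has the law $P_{u,v}$ of a Brownian motion $Y$ on $[0,T]$ conditioned on $Y_u=Y_v$. So it suffices to fix $T$ and to show that a null set for Wiener measure is $P_{u,v}$-null for almost every $(u,v)$.

Let $I,I'\subset[0,T]$ be compact intervals with $\min I'-\max I=\delta>0$, and let $p_a$ be the centred Gaussian density on $\Rb^d$ of variance $a$. Put
\[
Q=\int_{I\times I'}p_{v-u}(0)\,P_{u,v}\dd u\dd v,\qquad \alpha_a=\int_{I\times I'}p_a(Y_v-Y_u)\dd u\dd v .
\]
Conditioning on $Y_v-Y_u$ shows that $\Eb[\phi(Y)\alpha_a]\to Q(\phi)$ as $a\downarrow0$, for bounded continuous $\phi$. In each coordinate, the covariance matrix of $(Y_v-Y_u,Y_{v'}-Y_{u'})$ has determinant at least $\delta(|u-u'|+|v-v'|)$. Bounding the joint density of this pair by its maximum, we get
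\[
\sup_a\Eb[\alpha_a^2]\le C\int_{(I\times I')^2}\big(|u-u'|+|v-v'|\big)^{-d/2}\dd u\dd v\dd u'\dd v'<\infty,
\]
because $d<4$. Hence $|Q(\phi)|\le C\,\Eb[\phi(Y)^2]^{1/2}$, and $Q$ is absolutely continuous with respect to Wiener measure. Countably many rectangles $I\times I'$ cover $\{u<v\}$.
\end{proof}

\section{Good Tuples and the First Moment}\label{sec:moment}

\subsection{Reduction to Independent Strands}
Fix balls $U=\Bc(y,\rho)$ and $V=\Bc(y,3\rho)$ with $y$ and $\rho$ rational. From now on, constants $C$ may depend on these balls. Let $\omega=(X^1,\dots,X^m)$ consist of independent \emph{strands}: each $X^i$ is a path of law $\nu$ translated by an independent standard Gaussian vector. Its duration is denoted by $T_i$.

We treat the three problems together with an auxiliary one, that of frontier double points (FDP). In the case BDP we assume $\overline V\subset\Db$ and take $\Gamma_0$ independent of $\omega$. We then write $\Theta(A)$ for the closure of the union of a set $A$ and the clusters of $\Gamma_0$ that meet it.

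\begin{defi}\label{exc}
A tuple of times $(t_1,\dots,t_m)$ is \emph{exceptional} if the $2m$ endpoints of the strands lie outside $V$, the points $X^i(t_i)$ all equal one point $z\in U$, and the following holds.
\begin{itemize}
\item PTP ($d=2$, $m=3$): $z\in\Fr(X^1\cup X^2\cup X^3[0,t_3])$.
\item PDCP ($d=2,3$, $m=2$): $X^1[0,t_1)$ is disjoint from $X^1(t_1,T_1]\cup X^2[0,t_2)$.
\item BDP ($d=2$, $m=2$): for all $r>0$, some curve joins $\Bc(z,r)$ to $V^c$ avoiding $\Theta(X^1\cup X^2)$.
\item FDP ($d=2$, $m=2$): $z\in\Fr(X^1\cup X^2)$.
\end{itemize}
Let $N$ be the number of exceptional tuples.
\end{defi}

The events $\{N\ge n\}$ are projections of Borel sets, so $N$ is universally measurable.

\begin{lemma}\label{reduce}
If $N=0$ almost surely for all $y,\rho$ in the case PTP (resp.\ PDCP), then Theorem \ref{ptp} (resp.\ Theorem \ref{pdcp}) holds.
\end{lemma}

\begin{proof}
Suppose that, with positive probability, $W$ has such a point $z$, with times $t_1<\dots<t_m$. Points are polar, so $t_1>0$. Choose disjoint intervals $[a_i,b_i]\subset(0,\infty)$ with $a_i$ rational, $a_i<t_i<b_i$ and $W_{a_i},W_{b_i}\ne z$. Then choose $U\ni z$ so small that $\overline V$ misses all these endpoints. The restrictions of $W$ to the intervals have an exceptional tuple (use \eqref{mono} for PTP), and they still do if the $b_i$ are moved slightly.

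Let $T_1,\dots,T_m$ be independent exponential times. By countability, there are deterministic $a_i,y,\rho$ such that, with positive probability, the intervals $[a_i,a_i+T_i]$ are disjoint and the restrictions of $W$ to them have an exceptional tuple. On the event of disjointness, the law of these restrictions is absolutely continuous with respect to that of $\omega$. Indeed, given their durations and increments, the starting points have a joint density, because of the Gaussian increments over the gaps. Hence $\Pb(N\ge1)>0$.
\end{proof}

\subsection{Definition of Good Tuples}
Let $h\in(0,1)$ and $\eps=\sqrt h$. Divide the time interval of each strand at the points of an independent Poisson process of rate $1/h-1$, and call the resulting subpaths \emph{blocks}. To \emph{normalize} a block, translate it to start at $0$, and divide space by $\eps$ and time by $h$. The division points and the final time together arrive at rate $1/h$, and each arrival is the final one with probability $h$. So the numbers $G_1,\dots,G_m$ of blocks in the strands are independent geometric variables of mean $1/h$. Given these numbers, \emph{the normalized blocks are independent with law $\nu$}.

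A tuple $\jj=(j_1,\dots,j_m)$ with $1\le j_i\le G_i$ selects one block in each strand. Let $x_\jj$ be the starting point of the block selected in $X^1$. The \emph{picture} $\zeta_\jj$ consists of the $m$ selected blocks, all translated by $-x_\jj$ and rescaled as above.

Let $\Lambda$ be the $\sigma$-finite measure on pictures $\zeta=(\zeta^1,\dots,\zeta^m)$ obtained from $m$ independent paths of law $\nu$ by translating $\zeta^2,\dots,\zeta^m$ by vectors distributed according to Lebesgue measure. Put
\[
R(\zeta)=1+\max_i\sup_t|\zeta^i(t)|,\qquad \Mc=\{\zeta:\zeta^1\cap\dots\cap\zeta^m\ne\varnothing\}.
\]
On $\Mc$ we have $R\le1+\sum_i\diam\zeta^i$, and this also bounds the starting points. The diameters have all moments under $\nu$, so
\begin{equation}\label{moments}
\int_\Mc R^p\dd\Lambda<\infty\quad\text{for all }p\ge0 .
\end{equation}

The \emph{arms} of $\jj$ are the parts of the strands before and after the selected blocks, oriented away from these blocks. In the cases PTP and PDCP we omit the part of $X^m$ after its block. To each case we attach the exponent $\xi$ of Theorem \ref{arms}, and $\kappa=\xi+d(m-1)-2m$:
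\[
\begin{array}{c|cccc}
 &\text{PTP}&\text{PDCP}&\text{BDP}&\text{FDP}\\\hline
\text{number of arms}&5&3&4&4\\
\xi&2&4-d&2&\xi(4)\\
\kappa&0&0&0&\xi(4)-2
\end{array}
\]

\begin{defi}\label{good}
For $K\ge1$, the tuple $\jj$ is \emph{$K$-good} if the following two conditions hold.
\begin{enumerate}
\item The endpoints of the strands lie outside $V$. The ball $\Bc(x_\jj,\eps K)$ meets $U$ and contains the endpoints of the selected blocks.
\item For PDCP, the part of $X^1$ before its block is disjoint from the other two arms. In the other cases, some curve joins $\Bc(x_\jj,\eps K)$ to $V^c$ avoiding the union $A$ of the arms (avoiding $\Theta(A)$ for BDP).
\end{enumerate}
\end{defi}

A $K$-good tuple is $K'$-good for all $K'\ge K$. We call $\jj$ \emph{good} if it is $R(\zeta_\jj)$-good. Directly from the definitions,
\begin{equation}\label{contain}
\text{if the selected blocks contain an exceptional tuple, then $\zeta_\jj\in\Mc$ and $\jj$ is good.}
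\end{equation}
For PDCP, ``contain'' means that the times are interior to the blocks.

\subsection{The First Moment Bound}

\begin{lemma}\label{first}
There is a constant $C$ such that, for all $h$ and all measurable functions $K\ge1$ and $g\ge0$ of the picture,
\[
\Eb\sum_\jj g(\zeta_\jj)\,\one\{\jj\text{ is }K(\zeta_\jj)\text{-good}\}\le C\eps^{\kappa}\int K^\xi g\dd\Lambda .
\]
\end{lemma}

\begin{proof}
Condition on $G_1,\dots,G_m$, fix $\jj$, and look at everything from $x_\jj$. For BDP, regard $\Gamma_0$ as part of a soup in the plane; seen from $x_\jj$, the latter is still a soup independent of the strands.

Given all the normalized blocks, the starting points of the selected blocks are independent Gaussian vectors of unit covariance. So the $m-1$ positions relative to $x_\jj$ have a joint density bounded by $1$, and for an upper bound we may replace their law by Lebesgue measure. After this replacement, the picture is distributed according to $\eps^{d(m-1)}\Lambda$. Given the picture, the arms are independent Brownian motions issued from endpoints of the blocks and run for independent times; for the backward arms this is time reversal. We prolong them independently forever.

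Put $r=\eps K(\zeta_\jj)$ and suppose that $r<\rho/4$. If $\jj$ is $K(\zeta_\jj)$-good, then $\Bc(x_\jj,\rho)\subset V$, so each arm starts in $\Bc(x_\jj,r)$ and reaches $\partial\Bc(x_\jj,\rho)$ before its prolongation begins. Keep the part of each arm between its first visits to $\partial\Bc(x_\jj,2r)$ and to $\partial\Bc(x_\jj,\rho)$. By condition (2), these parts realize the corresponding event of Theorem \ref{arms}, with radii $2r$ and $\rho$. The hitting distribution of $\partial\Bc(x_\jj,2r)$ from a point of $\Bc(x_\jj,r)$ is at most a constant times the uniform one. So this event has conditional probability at most $Cr^\xi$. For $r\ge\rho/4$ the bound $Cr^\xi$ is trivial.

Each tuple thus contributes at most $C\eps^{\xi+d(m-1)}\int K^\xi g\dd\Lambda$. The expected number of tuples is $\Eb[G_1\cdots G_m]=\eps^{-2m}$.
\end{proof}

For planar paths $\zeta^1,\zeta^2$, define the compact set $F(\zeta)=\zeta^1\cap\zeta^2\cap\Fr(\zeta^1\cup\zeta^2)$.

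\begin{coro}\label{finite}
\textup{(a)} In the cases PTP, PDCP and BDP, we have $\Eb N<\infty$.

\textup{(b)} For $\Lambda$-almost every pair $(\zeta^1,\zeta^2)$ of planar paths, $F(\zeta)$ has zero one-dimensional Hausdorff measure.
\end{coro}

\begin{proof}
(a) Let $N_h$ count the good tuples with picture in $\Mc$. Lemma \ref{first} and \eqref{moments} give $\Eb N_h\le C$. Condition on the strands (and on $\Gamma_0$), and take finitely many distinct exceptional tuples. With probability tending to one as $h\to0$, they are interior to distinct tuples of blocks. By \eqref{contain}, $N\le\liminf_{h\to0}\Eb[N_h\mid\omega,\Gamma_0]$, and Fatou's lemma applies.

(b) Consider the case FDP. By \eqref{contain}, the points $z$ of the exceptional tuples are covered by the balls $\Bc(x_\jj,\eps R(\zeta_\jj))$, where $\jj$ is good and $\zeta_\jj\in\Mc$. By Lemma \ref{first} and \eqref{moments}, the expected sum of their radii is at most $C\eps^{\xi(4)-1}$, which tends to $0$. So these points almost surely form a set of zero length. As $y$ and $\rho$ vary, they exhaust $F(X^1,X^2)$ up to the four endpoints. Finally, the law of $(X^1,X^2)$ translated by $-X^1(0)$ is equivalent to $\Lambda$.
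\end{proof}

\section{Non-Existence of Pioneer Triple Points}\label{sec:ptp}

\subsection{Stability under Insertion}
This subsection applies to both PTP and PDCP. We insert a loop into the strand $X^*$, where $*=3$ for PTP and $*=1$ for PDCP.

An \emph{insertion rule} draws $(u,\ell)$, given $\beta$, as in Lemma \ref{ac}, but conditioned on a measurable event that may depend on $\beta$. This event must have positive probability for $\nu$-almost every $\beta$. Conditioning preserves null sets, so when $\beta$ has law $\nu$, the path $\beta'=\beta^{u,\ell}$ has a density $f$ with respect to $\nu$.

Fix a rule and apply it independently to each normalized block $\beta_k$ of $X^*$, obtaining $u_k$, $\ell_k$ and $\beta_k'$. Let $\omega^k$ be the configuration in which only $\beta_k$ is replaced by $\beta'_k$, which still counts as a single block. This operation enlarges the range of one block and moves no endpoint of a block or strand. By Definition \ref{exc} and \eqref{mono},
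\begin{equation}\label{inject}
\begin{gathered}
\text{erasing the loop maps the exceptional tuples of $\omega^k$ whose time $t_*$ is not}\\
\text{on the loop injectively to exceptional tuples of $\omega$.}
\end{gathered}
\end{equation}
Here ``on the loop'' refers to the closed time interval that the loop occupies.

Let $J$ be the first $k$ such that the time $t_*$ of some exceptional tuple of $\omega$ lies in the open middle third of the time interval of the $k$-th block of $X^*$. Put $J=\infty$ if there is no such $k$. The distances from a fixed time to the two neighbouring Poisson points are independent exponentials. So a fixed time in $(0,T_*)$ lies in the middle third of its block with probability tending to $1/3$. Since the division is independent of $\omega$,
\begin{equation}\label{third}
\liminf_{h\to0}\Pb(J<\infty)\ge\tfrac13\,\Pb(N\ge1).
\end{equation}

\begin{prop}\label{stable}
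For every insertion rule, $\Pb\big(J<\infty,\ N(\omega^J)\ne N(\omega)\big)\to0$ as $h\to0$.
\end{prop}

\begin{proof}
Fix $\delta>0$. For $K\ge1$, let $\Ic=\Ic(\omega)$ be the set of $k$ such that some $K$-good tuple selects the $k$-th block of $X^*$. Let $S_k=f(\beta_k')+L_k+\diam\ell_k$, where $L_k$ is the duration of $\ell_k$. Let $s_H(\beta)$ be the probability that $S_k>H$ given $\beta_k=\beta$, extended to translates of $\beta$. It decreases to $0$ as $H\to\infty$, for $\nu$-almost every $\beta$.

\emph{Step 1: truncation.} Since $N$ is finite, almost surely no exceptional time is a division point. On $\{J<\infty\}$, \eqref{contain} therefore gives a good tuple that selects block $J$ and has its picture in $\Mc$. Lemma \ref{first}, with $\kappa=0$, yields
\begin{align*}
\Pb(J<\infty,\ J\notin\Ic)&\le C\int_\Mc R^\xi\,\one\{R>K\}\dd\Lambda,\\
\Pb(J<\infty,\ S_J>H)&\le C\int_\Mc R^\xi\,s_H(\zeta^*)\dd\Lambda,\\
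\Eb\,\#\Ic&\le CK^{\xi+d(m-1)} .
\end{align*}
For the last line, take for $g$ the indicator that all starting points lie in $\Bc(0,K)$. By \eqref{moments}, dominated convergence and Markov's inequality, we can choose $K$, $H$ and then $M$, all independent of $h$, such that
\[
E=\{J\in\Ic,\ \#\Ic\le M,\ S_J\le H\}\quad\text{satisfies}\quad\Pb(\{J<\infty\}\setminus E)\le\delta .
\]

\emph{Step 2: the perturbed law has bounded density.} Inserting a loop in block $k$ does not affect condition (1) of Definition \ref{good}. It leaves unchanged the arms of the tuples that select this block, and can only enlarge the arms of the others. Hence $\Ic(\omega^k)\subset\Ic(\omega)$, and $k\in\Ic(\omega)$ implies $k\in\Ic(\omega^k)$. Given the starting points, the numbers $G_i$ and all other normalized blocks, $\beta_k$ has law $\nu$ and $\beta_k'$ has law $f\nu$. So for every Borel set $A$ of configurations,
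\begin{align*}
\Pb(E,\ \omega^J\in A)&\le\sum_k\Pb\big(k\in\Ic(\omega^k),\ \#\Ic(\omega^k)\le M,\ f(\beta'_k)\le H,\ \omega^k\in A\big)\\
&=\sum_k\Eb\big[f(\beta_k)\,;\ k\in\Ic(\omega),\ \#\Ic(\omega)\le M,\ f(\beta_k)\le H,\ \omega\in A\big]\\
&\le HM\,\Pb(\omega\in A).
\end{align*}

\emph{Step 3: continuity.} By Lusin's theorem, there is a compact set $\mathcal C$ of configurations (without their divisions) on which $N$ is finite and continuous, with $\Pb(\omega\notin\mathcal C)\le\delta/(1+HM)$. As $N$ is integer-valued, it takes equal values at any two sufficiently close points of $\mathcal C$. On $E$, the distance between $\omega^J$ and $\omega$ is at most
\[
hH+\eps H+\sup_{|s-t|\le hH}|X^*(s)-X^*(t)|,
\]
which tends to $0$ almost surely. Steps 1 and 2 now give
\[
\limsup_{h\to0}\Pb\big(J<\infty,\ N(\omega^J)\ne N(\omega)\big)\le\delta+(1+HM)\,\Pb(\omega\notin\mathcal C)\le2\delta .\qedhere
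\]
\end{proof}

\subsection{Proof of Theorem \ref{ptp}}
Fix $\eta\in(0,1)$. For a path $\beta$ of diameter $\Delta$, let $\Sigma(\beta)$ be the union of the circle $\partial\Bc(0,\Delta+2)$ and the segment from $0$ to $(\Delta+2,0)$. Our rule is to condition $\ell$ to stay within distance $\eta$ of $\Sigma(\beta)$ and to disconnect $\Bc(0,\Delta+1)$ from infinity. This has positive probability by the support theorem: let $\ell$ run out along the segment, go round the circle until it crosses itself, and come back. The condition does not involve $u$, which therefore remains uniform on the first third of the block.

On $\{J<\infty\}$, take an exceptional tuple with $t_3$ in the middle third of block $J$. The loop is inserted before $t_3$, and it cuts off a neighbourhood of $X^3(t_3)$ from infinity. So this tuple is not in the image of the map \eqref{inject}. Consequently $N(\omega^J)<N(\omega)$, unless $\omega^J$ has an exceptional tuple with $t_3$ on the loop.

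Suppose that it has one, with point $z$. Let $j_1,j_2$ be blocks containing its first two times, and put $\jj=(j_1,j_2,J)$. The arms of $\jj$ are the same in $\omega$ and $\omega^J$, and $z$ is in the closure of the unbounded component of their complement. Also $z\in\Bc(x_\jj,\eps R(\zeta_\jj))$, since $z$ lies on block $j_1$. So $\jj$ is good for $\omega$. In the coordinates of the picture $\zeta=\zeta_\jj$, the point $z$ belongs to $F(\zeta)$ by \eqref{mono}, and lies within $\eta$ of $\zeta^3(u_J)+\Sigma(\zeta^3)$. Define
\[
g_\eta(\zeta)=\Pb\Big(\dist\big(F(\zeta),\ \zeta^3(u)+\Sigma(\zeta^3)\big)\le\eta\Big),
\]
where only $u$ is random, and is uniform on the first third of the duration of $\zeta^3$. A union bound over $\jj$ and Lemma \ref{first} show that $\omega^J$ has such a tuple with probability at most $C\int R^2g_\eta\dd\Lambda$. Together with \eqref{third} and Proposition \ref{stable}, this gives
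\begin{equation}\label{final}
\tfrac13\,\Pb(N\ge1)\le C\int R^2g_\eta\dd\Lambda ,
\end{equation}
with $C$ independent of $\eta$.

It remains to let $\eta\downarrow0$. Where $g_1>0$, the path $\zeta^2$ meets $\zeta^1$, and $\zeta^3$ comes within $\diam\zeta^3+3$ of $\zeta^1$. There $R\le C(1+\sum_i\diam\zeta^i)$, so $R^2g_1$ is integrable, as in \eqref{moments}. By compactness $g_\eta\downarrow g_0$, so the integral in \eqref{final} tends to $\int R^2g_0\dd\Lambda$.

Now fix $\zeta^1$, $\zeta^2$, $u$ and the increments of $\zeta^3$. The starting points of $\zeta^3$ for which $\zeta^3(u)+\Sigma$ meets $F$ form a translate of $F-\Sigma=\{a-b:a\in F,\,b\in\Sigma\}$. By Corollary \ref{finite}(b), we can cover $F$ by discs of radii $r_n\le1$ with $\sum r_n$ arbitrarily small. Since $\Sigma$ is rectifiable, the area of $F-\Sigma$ is at most $C_\Sigma\sum r_n$, and hence is zero. By Fubini's theorem, $g_0=0$ almost everywhere for $\Lambda$. Thus $N=0$ almost surely, and Lemma \ref{reduce} completes the proof. \qed

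\section{Non-Existence of Pioneer Double Cut Points}\label{sec:pdcp}

\begin{proof}[Proof of Theorem \ref{pdcp}]
Our rule is now to condition $\beta(u)+\ell$ to meet the last third $\beta[2\tau/3,\tau]$ of the block. For $\nu$-almost every $\beta$ this set is non-polar, because its occupation measure has finite energy for the kernel $|x-x'|^{-1}$ \cite[Chapter 8]{MP10}. A Brownian bridge is equivalent to a Brownian motion during the first half of its duration, so the conditioning event has positive probability.

On $\{J<\infty\}$, take an exceptional pair with $t_1$ in the middle third of block $J$. In $\omega^J$, the loop belongs to the past of this time and meets its future. So the pair is not in the image of the map \eqref{inject}.

Moreover, almost surely $\omega^J$ has no exceptional pair with $t_1$ on the loop. If $t_1$ is interior to the time interval of the loop, then the base point of the loop lies both in its past and in its future. If $t_1$ is an endpoint of that interval, then erasing the loop gives an exceptional pair of $\omega$ whose first time is the time of insertion. This has probability zero, because $N(\omega)$ is finite and the time of insertion has a density given $\omega$ and its division.

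Hence $N(\omega^J)<N(\omega)$ almost surely on $\{J<\infty\}$. By Proposition \ref{stable}, $\Pb(J<\infty)\to0$. By \eqref{third}, $N=0$ almost surely, and Lemma \ref{reduce} applies.
\end{proof}

\begin{rmk}
The first point at which $X^2$ hits $X^1$ is described by the same three-arm estimate, and it does exist. The argument fails for it, as it must, because a loop added to $X^1$ can destroy this point only by carrying the new first hit.
\end{rmk}

\section{Non-Existence of Boundary Double Points}\label{sec:bdp}

\begin{prop}\label{soup}
In the case BDP, $N=0$ almost surely.
\end{prop}

\begin{proof}
Let $Z$ be the set of points $z$ of the exceptional tuples. Then $\#Z\le N$, and adding loops to $\Gamma_0$ can only shrink $Z$. Let $\Fc_n$ be generated by $\omega$ and the loops of diameter greater than $4\cdot2^{-n}$. Given $\Fc_n$, the remaining loops form a Poisson process. Partition the plane into squares of side $2^{-n}$, and for each square $S$ meeting $U$ put $q_S=\Pb(Z\cap S\ne\varnothing\mid\Fc_n)$.

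Consider the annulus of radii $2^{-n}$ and $2\cdot2^{-n}$ about the centre of $S$, which lies in $V$ for large $n$. Independently of $\Fc_n$, it contains a loop separating its two boundary circles with a probability $p>0$. By scaling, $p$ depends neither on $n$ nor on $S$. If there is such a loop, then $Z\cap S=\varnothing$. Indeed, a strand that visits $S$ and ends outside $V$ meets the loop, which is then part of $\Theta(X^1\cup X^2)$ and separates $S$ from $V^c$. Hence $q_S\le1-p$, and so $1-q_S\ge e^{-q_S/p}$.

The Harris--FKG inequality now gives
\[
\Pb(Z=\varnothing\mid\Fc_n)\ge\prod_S(1-q_S)\ge\exp\Big(-\frac1p\sum_Sq_S\Big)\ge\exp\Big(-\frac1p\,\Eb[N\mid\Fc_n]\Big).
\]
The $\sigma$-fields $\Fc_n$ increase to $\sigma(\omega,\Gamma_0)$, and $\Eb N<\infty$ by Corollary \ref{finite}(a). By martingale convergence, $\one\{Z=\varnothing\}\ge e^{-N/p}>0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdp}]
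We first check that, almost surely, a loop that meets the closure of a cluster belongs to that cluster. There are countably many clusters. By the Mecke formula, it is thus enough to fix a connected union of loops $\Kc$ and to show that $\mu$-almost every loop meeting $\overline\Kc$ also meets $\Kc$. Immediately after hitting $\overline\Kc$, a Brownian motion surrounds the hitting point by arbitrarily small closed curves, and these meet $\Kc$. The same holds for a bridge, which is absolutely continuous with respect to Brownian motion up to any time before its end.

Suppose now that, with positive probability, there is a double point $z\in\partial O$, where $O$ is a component of $\Rb^2\setminus\overline\Kc$ for some cluster $\Kc$. By the previous paragraph, the two visits to $z$ are made by one or two loops of $\Kc$. Since points are polar, neither visit occurs at the root of a loop. As in Lemma \ref{reduce}, choose disjoint subpaths $X^1,X^2$ around the two visits, with endpoints different from $z$. Then choose $U\ni z$ so small that $\overline V$ lies in $\Db$, misses these endpoints, and does not contain $O$.

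Remove these one or two loops from $\Gamma_0$, and form $\Theta(X^1\cup X^2)$ with the remaining soup. This set is contained in $\overline\Kc$. Since $O$ is open and connected, it contains curves joining points arbitrarily close to $z$ to $V^c$. So the two visits form an exceptional pair.

By the Mecke formula, such a pair then exists on a set of positive measure when the loops are drawn from $\mu$ or $\mu^{\otimes2}$, independently of $\Gamma_0$. As in Lemma \ref{reduce}, we may take $y$, $\rho$ and the initial times of the two subpaths to be deterministic, and their durations to be independent exponentials. These subpaths of Brownian bridges occupy disjoint time intervals away from the roots, so their joint law is absolutely continuous with respect to that of $\omega$. Hence $\Pb(N\ge1)>0$, contradicting Proposition \ref{soup}.
\end{proof}

\end{document}
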